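\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathfrak{T}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\gr}{gr}

\title{\textsc{Counterexamples to the module Koszulity conjecture for Milnor K-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we disprove Positselski's conjecture that the ideal of Steinberg relations of a field $F$ has a linear resolution over the exterior algebra of $F^*/F^{*\ell}$. The conjecture fails, at every prime $\ell$, for every function field in at least two variables, for instance for $\C(x,y)$. The non-linear syzygies are explicit products of polylogarithm classes, and we detect them by an invariant of tropical varieties built from the Frobenius map. As an application, we show that the graded analogue of Bogomolov's freeness conjecture is false.
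\end{abstract}

\section{Introduction}

The Galois cohomology of a field has a remarkably simple presentation. Let $\ell$ be a prime and let $F$ be a field containing a primitive $\ell$th root of unity, and a square root of $-1$ if $\ell=2$. By the norm residue theorem \cite{voevodsky}, the ring $H^*(F,\Z/\ell)$ is isomorphic to $K^M_*(F)/\ell$. In other words, it is the quotient of the exterior algebra $\Lambda$ of $F^*/F^{*\ell}$ by the ideal $J$ generated by the Steinberg elements $(x)\wedge(1-x)$. Once generators and relations are known, the next thing to understand is the higher syzygies.

In \cite{positselski.b}, Positselski conjectured that these are as simple as possible: $J$ should be a Koszul module over $\Lambda$, i.e. its minimal free resolution should be linear. This is the first of the module Koszulity conjectures discussed in \cite{positselski.n}. Positselski showed that it implies two other well-known conjectures. One is the Koszulity of the algebra $K^M_*(F)/\ell$, proposed by Positselski and Vishik in \cite{positselski.vishik}. The other is a form of Bogomolov's conjecture \cite{bogomolov}, according to which the commutator subgroup of the maximal pro-$\ell$ Galois group of $F$ is free when $F$ contains an algebraically closed field. The module Koszulity conjecture can also be seen as a counterpart with finite coefficients of Goncharov's freeness conjecture for the motivic Lie algebra \cite{goncharov}.

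The evidence available so far was positive. The conjecture was proved for local and global fields in \cite{positselski.n}. For pro-$\ell$ groups of elementary type, Quadrelli and Weigel established the freeness property in \cite{quadrelli.weigel}, and Feuerpfeil established the module Koszulity in \cite{feuerpfeil}.

In this paper, we show that the conjecture is false. Every $x\in F\setminus\{0,1\}$ has polylogarithm classes $\lambda_n(x)$ in $\Tor^{\Lambda}_{n-1,n}(\Lambda/J,\Fl)$, and the conjecture would force the product of any two of them to vanish. We prove that, if $F$ is finitely generated of transcendence degree $d$ over any field, then
$$\lambda_{\ell}(x_1)\,\lambda_{\ell^2}(x_2)\cdots\lambda_{\ell^d}(x_d)\neq 0$$
for a suitable transcendence basis $x_1,\dots,x_d$. Hence, the conjecture fails as soon as $d\geq 2$. Over an algebraically closed field the failure is as large as it could be: the regularity of $K^M_*(F)/\ell$ over $\Lambda$, which was predicted to be at most $1$, equals $d$.

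It is easy to find non-linear syzygies among finitely many functions, for example among the equations of a generic hyperplane arrangement. The difficulty is that such a syzygy may disappear once further functions and further Steinberg relations are allowed. To rule this out, we need a linear functional defined on all the functions of $F$ at once. We obtain it as a sum of local terms over the maximal cones of tropical varieties. The term attached to a unimodular cone with generators $y_1,\dots,y_d$ involves the polynomial
$$\frac{\det\big(y_j^{\ell^i}\big)_{1\leq i,j\leq d}}{y_1\cdots y_d}.$$
The denominator makes the sum invariant under subdivision. The numerator is additive in each variable, and this turns the balancing condition into the vanishing of the functional on boundaries.

The ingredients are classical. The additivity of $1/(y_1\cdots y_d)$ under subdivision of cones is the one familiar from Brion's formula \cite{brion}, the numerator is a Moore determinant \cite{moore}, and the compatibility between different tropical varieties is the multiplicity formula of Sturmfels and Tevelev \cite{sturmfels.tevelev}. With rational coefficients, the combinatorics of cones, in the form of the Steinberg module, was related to multiple polylogarithms by Charlton, Radchenko and Rudenko in \cite{crr}.

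Our result also has a consequence for Galois groups. For a function field in $d$ variables over an algebraically closed field, we show that the graded Lie algebra of the commutator subgroup of the maximal pro-$\ell$ Galois group has cohomological dimension at least $d$. So, Bogomolov's conjecture becomes false after passing to the associated graded of the Zassenhaus filtration. We do not decide Bogomolov's conjecture itself, nor the conjecture of Positselski and Vishik. Since our functional exists only in characteristic $\ell$, it says nothing about Goncharov's conjecture either.\\

\textbf{Outline.} Section 2 collects the notation. In Section 3, we state the conjecture, rewrite it in terms of the Cartan complex and introduce the polylogarithm classes. Section 4 is combinatorial: there we construct an invariant of weighted fans and prove that it is closed on balanced ones (see Propositions \ref{theta} and \ref{closed}). In Section 5, we apply it to the tropical varieties of a function field (see Proposition \ref{functional}). Section 6 contains the main result (see Theorem \ref{main}) and the counterexamples (see Corollaries \ref{false}, \ref{reg} and \ref{sylow}). Finally, Section 7 deals with the commutator subgroup (see Theorem \ref{lie}).

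\section{Notation}

The following symbols keep the same meaning in all sections.\\

\begin{tabular}{c|l}
$\ell$ & prime number\\
$F$ & field\\
$V=V(F)$ & the $\Fl$-vector space $F^*/F^{*\ell}$\\
$(x)$ & class of $x\in F^*$ in $V$\\
$\Lambda(-)$, $\Sym(-)$, $\Gamma(-)$ & exterior, symmetric and divided power algebras\\
$\gamma_a(v)$ & $a$th divided power of $v$\\
$\Tor_{i,n}$ & part of $\Tor_i$ of internal degree $n$\\
$M$, $N$ & dual lattices, i.e. $N=\Hom(M,\Z)$\\
$M_\ell$, $N_\ell$, $N_\R$ & $M/\ell M$, $N/\ell N$, $N\otimes\R$\\
$d$ & positive integer\\
$q_1<\dots<q_d$ & powers of $\ell$ with $q_1>1$\\
$q$ & the sum $q_1+\dots+q_d$
\end{tabular}

\section{Some general facts about the Cartan complex}

We begin with the statement of the conjecture.

\begin{dfn}
Denote by $J(F)$ the ideal of $\Lambda(V)$ generated by the elements $(x)\wedge(1-x)$ for $x\in F\setminus\{0,1\}$, and by $A(F)$ the graded algebra $\Lambda(V)/J(F)$.
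\end{dfn}

If $\ell$ is odd, or if $-1$ is a square in $F$, then $\{x,x\}=\{x,-1\}$ vanishes modulo $\ell$, and so $A(F)=K^M_*(F)/\ell$.

\begin{conj}[Positselski \cite{positselski.b}, \cite{positselski.n}]\label{conj}
Suppose that $F$ contains a primitive $\ell$th root of unity, and a square root of $-1$ if $\ell=2$. Then, $J(F)$ is a Koszul module over $\Lambda(V)$, i.e.
$$\Tor^{\Lambda(V)}_{i,n}(J(F),\Fl)=0\quad\text{for } n\neq i+2.$$
\end{conj}

Let $W$ be an $\Fl$-vector space with basis $\{u_i\}$, and let $\partial_i$ be the derivation of $\Gamma(W)$ given by $\partial_i\gamma_a(u_j)=\delta_{ij}\gamma_{a-1}(u_j)$. The Cartan complex of $W$ is the algebra $\Lambda(W)\otimes\Gamma(W)$ with the differential
$$\partial(\xi\otimes\gamma)=\sum_i (u_i\wedge\xi)\otimes\partial_i\gamma.$$
Here $\Gamma(W)$ is regarded as even, and $\partial$ is the graded derivation that vanishes on $\Lambda(W)$ and sends $\gamma_a(w)$ to $w\otimes\gamma_{a-1}(w)$ for all $w\in W$. In particular, it is natural in $W$.

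The Cartan complex is a free resolution of $\Fl$ over $\Lambda(W)$. This is clear when $W$ is a line, and it follows in general by taking tensor products and filtered colimits.

\begin{dfn}
Denote by $\HH^j_n(F)$ the homology of the differential graded algebra $A(F)\otimes\Gamma(V)$ at the term $A_j(F)\otimes\Gamma^{n-j}(V)$, so that
$$\HH^j_n(F)=\Tor^{\Lambda(V)}_{n-j,n}(A(F),\Fl).$$
We write $\HH^j(F)$ for the direct sum of these groups over all $n$.
\end{dfn}

The groups $\HH^j_n(F)$ form a bigraded ring, which is functorial in $F$ and commutes with filtered colimits of fields. The supremum of the integers $j$ such that $\HH^j(F)\neq0$ is the regularity of $A(F)$ over $\Lambda(V)$.

\begin{lem}\label{reform}
For $n>j$ there is an isomorphism
$$\HH^j_n(F)\cong\Tor^{\Lambda(V)}_{n-j-1,n}(J(F),\Fl).$$
The module $J(F)$ is Koszul if and only if $\HH^j(F)=0$ for all $j\geq2$.
\end{lem}
\begin{proof}
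The exact sequence $0\to J(F)\to\Lambda(V)\to A(F)\to0$ gives $\Tor_{i+1}(A(F),\Fl)\cong\Tor_i(J(F),\Fl)$ for all $i\geq0$. The group $\Tor_0(A(F),\Fl)$ is concentrated in internal degree $0$. Since $J(F)$ lives in degrees at least $2$, the groups $\Tor_{i,n}(J(F),\Fl)$ vanish for $n<i+2$. The statement follows.
\end{proof}

\begin{dfn}
For $x\in F\setminus\{0,1\}$ and $n\geq2$, the polylogarithm class $\lambda_n(x)\in\HH^1_n(F)$ is the class of
$$(1-x)\otimes\gamma_{n-1}((x)).$$
\end{dfn}

This element is a cycle by the Steinberg relation. Up to sign, it is the reduction modulo $\ell$ of the symbol of the classical $n$-logarithm.

We also need the dual description of the Cartan complex. Suppose that $W$ has finite dimension. Then, $\Lambda^j(W)$ is dual to $\Lambda^j(W^*)$ via the determinant, and $\Gamma^m(W)$ is dual to $\Sym^m(W^*)$. Explicitly, the pairing of $\prod_i\gamma_{a_i}(u_i)$ with a polynomial $P$ is the coefficient of $\prod_i s_i^{a_i}$ in $P(\sum_i s_iu_i)$. Both pairings are natural in $W$.

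\begin{lem}\label{dual}
The transpose of $\partial$ is the Koszul differential $\kappa$ of $\Lambda(W^*)\otimes\Sym(W^*)$, given by
$$\kappa(y_1\wedge\dots\wedge y_j\otimes P)=\sum_{r=1}^j(-1)^{r-1}\,y_1\wedge\dots\wedge\widehat{y_r}\wedge\dots\wedge y_j\otimes y_rP.$$
\end{lem}
\begin{proof}
Let $\{u_i^*\}$ be the dual basis. The transpose of $u_i\wedge-$ is the contraction with $u_i$, and the transpose of $\partial_i$ is the multiplication by $u_i^*$. It remains to note that $\sum_i y_r(u_i)u_i^*=y_r$.
\end{proof}

\section{An invariant of weighted fans}

Let $N$ be a lattice. All cones in $N_\R$ are assumed to be rational, polyhedral and strictly convex. A cone is unimodular if it is generated by a part of a basis of $N$, and every fan has a subdivision consisting of unimodular cones \cite[Section 2.6]{fulton}.

\begin{dfn}
A weighted fan of dimension $d$ is a finite fan in $N_\R$, whose cones have dimension at most $d$, together with an integer $m_\sigma$ for each $d$-dimensional cone $\sigma$. Two weighted fans are identified if their weighted $d$-dimensional cones agree after subdividing and discarding those of weight zero.
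\end{dfn}

Weighted fans are added by passing to a common subdivision. They form a torsion-free abelian group $\WW_d(N)$, generated by the classes $[\sigma]$ of the unimodular cones of dimension $d$.

A homomorphism of lattices $\pi:N\to N'$ induces a push-forward $\pi_*:\WW_d(N)\to\WW_d(N')$. If $\pi(\sigma)$ has dimension less than $d$, then $\pi_*[\sigma]=0$. Otherwise, $\pi_*[\sigma]=\delta\,[\pi(\sigma)]$, where $\delta$ is the index of $\pi(N\cap\R\sigma)$ in $N'\cap\R\pi(\sigma)$.

\begin{dfn}
A weighted fan with unimodular cones is balanced if, for each cone $\tau$ of dimension $d-1$, one has
$$\sum_{\sigma\supset\tau}m_\sigma\,y_{\sigma/\tau}\in N\cap\R\tau,$$
where $y_{\sigma/\tau}$ is the primitive generator of $\sigma$ that does not lie in $\tau$.
\end{dfn}

This condition does not depend on the unimodular subdivision. Moreover, if a non-zero multiple of a weighted fan is balanced, then so is the weighted fan itself.

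Now, consider the following polynomials with coefficients in $\Fl$:
$$\Delta(y_1,\dots,y_d)=\det\big(y_j^{q_i}\big),\qquad \Phi(y_1,\dots,y_d)=\det\big(y_j^{q_i-1}\big)=\frac{\Delta(y_1,\dots,y_d)}{y_1\cdots y_d}.$$
Both are alternating, and $\Phi$ is homogeneous of degree $q-d$. Since the $q_i$ are powers of $\ell$, the polynomial $\Delta$ is $\Fl$-linear in each variable. Therefore, it defines a linear map
$$\Delta:\Lambda^d(N_\ell)\to\Sym^q(N_\ell).$$

\begin{dfn}
For $y_1,\dots,y_d\in N$, set
$$\theta(y_1,\dots,y_d)=(y_1\wedge\dots\wedge y_d)\otimes\Phi(y_1,\dots,y_d)\in\Lambda^d(N_\ell)\otimes\Sym^{q-d}(N_\ell).$$
This element is symmetric in $y_1,\dots,y_d$. If these are the primitive generators of a unimodular cone $\sigma$, we denote it by $\theta(\sigma)$.
\end{dfn}

\begin{lem}\label{subdiv}
Let $y_1,\dots,y_d\in N$ be linearly independent, let $\sigma$ be the cone they generate and let $\delta$ be the index of the subgroup they generate in $L=N\cap\R\sigma$. If $\sigma_1,\dots,\sigma_r$ are the maximal cones of a unimodular subdivision of $\sigma$, then
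$$\theta(y_1,\dots,y_d)=\delta\sum_{t=1}^r\theta(\sigma_t).$$
\end{lem}
\begin{proof}
Let $o$ be the generator of $\Lambda^d(L)$ such that $y_1\wedge\dots\wedge y_d=\delta o$. If $\ell$ divides $\delta$, then both sides vanish. So, assume that $\delta$ is prime to $\ell$.

Let $y_{t,1},\dots,y_{t,d}$ be the primitive generators of $\sigma_t$. Take a linear form $u$ on $L_\R$ which is positive on $\sigma\setminus\{0\}$, and integrate $e^{-u}$ over $\sigma$ for the Lebesgue measure normalized by $L$. The result is $\delta/(u(y_1)\cdots u(y_d))$, and it is also the sum of the integrals over the cones $\sigma_t$. As $u$ varies in a non-empty open set, we get the identity
\begin{equation}\label{brion}
\frac{\delta}{y_1\cdots y_d}=\sum_{t=1}^r\frac1{y_{t,1}\cdots y_{t,d}}
\end{equation}
in the fraction field of $\Sym(L)$.

All the vectors in the denominators are non-zero in $L_\ell$. Indeed, the $y_{t,j}$ are primitive, and the $y_j$ form a basis of $L_\ell$. Hence, we may clear denominators, reduce modulo $\ell$ and divide again, so that (\ref{brion}) holds in the fraction field of $\Sym(L_\ell)\subset\Sym(N_\ell)$.

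Now, multiply (\ref{brion}) by $\delta\, o\otimes\Delta(o)$. The left-hand side becomes
$$\delta o\otimes\frac{\Delta(\delta o)}{y_1\cdots y_d}=\theta(y_1,\dots,y_d).$$
Since $y_{t,1}\wedge\dots\wedge y_{t,d}=\pm o$, the right-hand side becomes $\delta\sum_t\theta(\sigma_t)$.
\end{proof}

\begin{prop}\label{theta}
There is a unique homomorphism
$$\theta:\WW_d(N)\to\Lambda^d(N_\ell)\otimes\Sym^{q-d}(N_\ell)$$
that sends $[\sigma]$ to $\theta(\sigma)$ for each unimodular cone $\sigma$ of dimension $d$. It commutes with push-forward along any homomorphism of lattices.
\end{prop}
\begin{proof}
Represent an element of $\WW_d(N)$ by a fan with unimodular cones and send it to $\sum m_\sigma\theta(\sigma)$. Two such representatives have a common unimodular subdivision. So, by Lemma \ref{subdiv} with $\delta=1$, this map is well defined and additive.

Let $\pi:N\to N'$ be a homomorphism, and let $\sigma$ be a unimodular cone with primitive generators $y_1,\dots,y_d$. The image of $\theta(\sigma)$ is $\theta(\pi y_1,\dots,\pi y_d)$. If the vectors $\pi y_j$ are linearly dependent, then this element is zero, and so is $\pi_*[\sigma]$. Otherwise, it equals $\theta(\pi_*[\sigma])$ by Lemma \ref{subdiv}.
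\end{proof}

\begin{prop}\label{closed}
If $\TT\in\WW_d(N)$ is balanced, then $\kappa(\theta(\TT))=0$.
\end{prop}
\begin{proof}
Represent $\TT$ by a fan with unimodular cones. For each cone $\tau$ of dimension $d-1$, choose an ordering $z_1,\dots,z_{d-1}$ of its primitive generators. Set $o_\tau=z_1\wedge\dots\wedge z_{d-1}$ and, for $y\in N$,
$$\Psi_\tau(y)=y\,\Phi(y,z_1,\dots,z_{d-1})=\frac{\Delta(y\wedge o_\tau)}{z_1\cdots z_{d-1}}\in\Sym(N_\ell).$$
The second expression shows that $\Psi_\tau$ is additive and vanishes on $N\cap\R\tau$.

Let $\sigma$ be a cone of dimension $d$ with primitive generators $y_1,\dots,y_d$. Moving $y_r$ to the first place multiplies $\Phi$ by $(-1)^{r-1}$, which cancels the sign in Lemma \ref{dual}. Thus,
$$\kappa(\theta(\sigma))=\sum_{\tau\subset\sigma}o_\tau\otimes\Psi_\tau(y_{\sigma/\tau}),$$
where $\tau$ runs over the facets of $\sigma$. Summing over $\sigma$, we obtain
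$$\kappa(\theta(\TT))=\sum_\tau o_\tau\otimes\Psi_\tau\Big(\sum_{\sigma\supset\tau}m_\sigma\,y_{\sigma/\tau}\Big),$$
and each term vanishes by the balancing condition.
\end{proof}

\section{The functional of a function field}

We first recall what we need from tropical geometry. Let $k$ be a field, endowed with the trivial valuation, and let $T=\Spec k[M]$ be a split torus. If $\varphi:T\to T'$ is a homomorphism of split tori and $X\subset T$ is an integral closed subscheme, let $X'$ be the closure of $\varphi(X)$. As usual, $\varphi_*[X]$ denotes $[k(X):k(X')]\,[X']$ if $\dim X'=\dim X$, and zero otherwise.

\begin{thm}\label{trop}
Each $d$-dimensional cycle $Z$ on $T$ has a tropicalization $\Trop(Z)\in\WW_d(N)$, additive in $Z$, with the following properties.\\
1) $\Trop(Z)$ is balanced, and it does not change if $Z$ is translated by a point of $T(k)$.\\
2) If $X\subset T$ is integral, then each point in the support of $\Trop(X)$ has the form $u\mapsto v(u(P))$, where $P\in X(K)$ for a field extension $K/k$ and $v$ is a real valuation of $K$, trivial on $k$.\\
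3) If $\varphi:T\to T'$ is a homomorphism inducing $\pi:N\to N'$, then $\pi_*\Trop(Z)=\Trop(\varphi_*Z)$.\\
4) Let $X\subset T$ be integral, let $\Sigma$ be the fan of a smooth projective toric variety such that the support of $\Trop(X)$ is a union of cones of $\Sigma$, and let $\overline X$ be the closure of $X$ in this toric variety. Then, the weight of a $d$-dimensional cone $\sigma\in\Sigma$ is $\deg(D_1\cdots D_d\cdot\overline X)$, where $D_1,\dots,D_d$ are the toric divisors given by the rays of $\sigma$.
\end{thm}
\begin{proof}
For the first three statements, over an arbitrary field, see \cite[Sections 3 and 13]{gubler}. The third one is the formula of \cite{sturmfels.tevelev}. For the last one see \cite[Section 2]{katz.payne} or \cite[Section 6.7]{maclagan.sturmfels}, and note that both sides are additive and invariant under extension of $k$.
\end{proof}

A fan $\Sigma$ as in 4) always exists: subdivide $N_\R$ by sufficiently many rational hyperplanes and then take a toric resolution.

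For the rest of this section, $F$ is a finitely generated extension of $k$ of transcendence degree $d$, and $k$ is algebraically closed in $F$. Then, $F^*/k^*$ is torsion-free, so each of its finitely generated subgroups $M$ is a lattice. A homomorphism $M\to F^*$ lifting the inclusion defines a morphism $\Spec F\to T=\Spec k[M]$. Let $X_M$ be the closure of its image.

\begin{dfn}
Set $\TT_M=[F:k(X_M)]\cdot\Trop(X_M)$ if $\dim X_M=d$, and $\TT_M=0$ otherwise. Denote by $\nu$ the greatest common divisor of the weights of all the $\TT_M$.
\end{dfn}

Changing the lifting translates $X_M$ by a point of $T(k)$, so $\TT_M$ depends only on $M$. If $M'\subset M$ and $\pi:N\to N'$ is the restriction map, then Theorem \ref{trop} gives
\begin{equation}\label{push}
\pi_*\TT_M=\TT_{M'}.
\end{equation}
If $M$ is generated by a transcendence basis $x=(x_1,\dots,x_d)$, then $\TT_M$ is the whole space $N_\R$ with weight $[F:k(x)]$. In particular, $\nu$ is non-zero and divides $[F:k(x)]$.

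\begin{prop}\label{functional}
There is a linear functional $\omega:\HH^d_q(F)\to\Fl$ such that
$$\omega\big(\lambda_{q_1}(x_1)\cdots\lambda_{q_d}(x_d)\big)=(-1)^q\,\frac{[F:k(x)]}{\nu}$$
for every transcendence basis $x=(x_1,\dots,x_d)$ of $F$ over $k$.
\end{prop}
\begin{proof}
For each finitely generated subgroup $M\subset F^*/k^*$, pairing with $\theta(\nu^{-1}\TT_M)$ defines a functional
$$\omega_M:\Lambda^d(M_\ell)\otimes\Gamma^{q-d}(M_\ell)\to\Fl.$$
By (\ref{push}) and Proposition \ref{theta}, these functionals are compatible with all inclusions $M'\subset M$. The filtered colimit of the spaces $M_\ell$ is $F^*/k^*F^{*\ell}$, which is a quotient of $V$. Hence, passing to the colimit and pulling back, we obtain a functional
$$\omega:\Lambda^d(V)\otimes\Gamma^{q-d}(V)\to\Fl.$$
Each $\nu^{-1}\TT_M$ is balanced. So, by Lemma \ref{dual} and Proposition \ref{closed}, each $\omega_M$ vanishes on the image of $\partial$, and the same is true for $\omega$.

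Next, we show that $\omega$ vanishes on $J_d(F)\otimes\Gamma^{q-d}(V)$. This space is spanned by the elements
$$(f)\wedge(1-f)\wedge(g_3)\wedge\dots\wedge(g_d)\otimes\gamma,$$
and we may assume that $f\notin k$. Choose $M$ containing the classes of $f$, $1-f$, the $g_i$ and all the functions occurring in $\gamma$. The functions $f$ and $1-f$ are units on $X_M$, equal to characters of $T$ up to constants. By Theorem \ref{trop} and the ultrametric inequality, the minimum of $y(f)$, $y(1-f)$ and $0$ is attained at least twice, for each $y$ in the support of $\TT_M$. Thus, the map $y\mapsto(y(f),y(1-f))$ sends this support to a union of three rays, and so it has rank at most $1$ on the span of each cone. If $y_1,\dots,y_d$ generate such a cone, the determinant pairing $y_1\wedge\dots\wedge y_d$ with $f\wedge(1-f)\wedge g_3\wedge\dots\wedge g_d$ is therefore zero. This proves the claim.

It follows that $\omega$ descends to $A_d(F)\otimes\Gamma^{q-d}(V)$ and vanishes on the boundaries of $A(F)\otimes\Gamma(V)$. So, it induces a functional on $\HH^d_q(F)$.

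It remains to evaluate $\omega$ on the cycle
$$c=(1-x_1)\wedge\dots\wedge(1-x_d)\otimes\gamma_{q_1-1}((x_1))\cdots\gamma_{q_d-1}((x_d)).$$
Let $M$ be the lattice with basis $x_1,1-x_1,\dots,x_d,1-x_d$. Then, $X_M$ is a product of $d$ copies of the line $u+u'=1$ in $\mathbb{G}_m^2$, and $\TT_M$ is a product of $d$ tropical lines with all weights equal to $[F:k(x)]$. Its maximal cones are unimodular. They are generated by vectors $y_1,\dots,y_d$, where $y_i$ lies in the $i$th factor and
$$\big(y_i(x_i),\,y_i(1-x_i)\big)\in\{(1,0),\,(0,1),\,(-1,-1)\}.$$
As the $q_i$ are distinct, the monomial $\prod_i s_i^{q_i-1}$ has coefficient $1$ in $\Phi(s_1,\dots,s_d)$. Hence, the pairing of $c$ with $\theta(y_1,\dots,y_d)$ equals
$$\prod_{i=1}^d y_i(1-x_i)\,y_i(x_i)^{q_i-1}.$$
Since all the $q_i$ are greater than $1$, this product vanishes unless every $y_i$ is $(-1,-1)$, in which case it equals $(-1)^q$. This gives the stated formula.
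\end{proof}

To use this formula we need a transcendence basis for which $[F:k(x)]/\nu$ is prime to $\ell$. For a rational function field this is obvious. The next lemma handles the general case.

\begin{lem}\label{index}
There is a transcendence basis $x$ of $F$ over $k$ such that $[F:k(x)]/\nu$ is prime to $\ell$.
\end{lem}
\begin{proof}
Choose $M$ such that one of the weights of $\TT_M$ has the same $\ell$-adic valuation as $\nu$, and write $X=X_M$. By Theorem \ref{trop}, this weight has the form $[F:k(X)]\deg(D_1\cdots D_d\cdot\overline X)$. Write each $D_i$ as a difference of ample divisors and expand. We find ample divisors $H_1,\dots,H_d$ such that the $\ell$-adic valuation of
$$h=[F:k(X)]\deg(H_1\cdots H_d\cdot\overline X)$$
is at most that of $\nu$.

Given finitely many points of $\overline X$, every sufficiently high power of an ample line bundle has a section vanishing at none of them. So, we can choose successively integers $n_i$ prime to $\ell$ and sections $s_i,t_i$ of $\mathcal O(n_iH_i)$ on $\overline X$, such that the common zeros of any $r$ of these $2d$ sections have dimension at most $d-r$. Here, $s_i$ is replaced by a suitable power when $t_i$ is chosen, and a set of negative dimension is empty. Set $x_i=s_i/t_i$.

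Let $I\subset\overline X\times\mathbb A^d$ be defined by the equations $s_i=c_it_i$, where $c_1,\dots,c_d$ are the coordinates of $\mathbb A^d$. On $I$, the vanishing of $t_i$ forces that of $s_i$. Hence, the locus where exactly $r\geq1$ of the $t_i$ vanish has dimension at most $(d-2r)+r<d$, and it does not dominate $\mathbb A^d$. The complement of these loci is the graph of $x$.

The generic fiber of $I\to\mathbb A^d$ is an intersection of $d$ ample divisors in $\overline X_{k(c)}$, so it is non-empty. Therefore, $x$ is a transcendence basis and the generic fiber is the reduced point $\Spec k(X)$. The $d$ equations generate the maximal ideal of the $d$-dimensional local ring of $\overline X_{k(c)}$ at this point, so the intersection multiplicity is $1$. We conclude that $[F:k(x)]=n_1\cdots n_d\,h$. Since this integer is divisible by $\nu$, the proof is complete.
\end{proof}

\section{Non-linear syzygies of Milnor K-theory}

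We can now prove the main result.

\begin{thm}\label{main}
Let $k$ be any field and let $F$ be a finitely generated extension of $k$ of transcendence degree $d\geq1$. Let $x_1,\dots,x_d$ be a transcendence basis for which the $\ell$-adic valuation of $[F:k(x)]$ is minimal. Then, for all integers $1\leq e_1<\dots<e_d$, the product
$$\lambda_{\ell^{e_1}}(x_1)\cdots\lambda_{\ell^{e_d}}(x_d)$$
is non-zero in $\HH^d(F)$. In particular, $\HH^j(F)\neq0$ for all $0\leq j\leq d$.
\end{thm}
\begin{proof}
Let $k'$ be the algebraic closure of $k$ in $F$. Since $[F:k(x)]=[k':k]\,[F:k'(x)]$, we may assume that $k'=k$. By Lemma \ref{index} and the minimality of $x$, the integer $[F:k(x)]/\nu$ is prime to $\ell$. So, Proposition \ref{functional} with $q_i=\ell^{e_i}$ shows that the product is non-zero. The product of its first $j$ factors is then non-zero as well.
\end{proof}

\begin{cor}\label{false}
Let $F$ be finitely generated of transcendence degree at least $2$ over a field. Then,
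$$\Tor^{\Lambda(V)}_{n-3,n}(J(F),\Fl)\neq0$$
whenever $n=\ell^a+\ell^b$ with $1\leq a<b$. In particular, Conjecture \ref{conj} is false for every prime $\ell$, already for $F=\C(x,y)$.
\end{cor}
\begin{proof}
By Theorem \ref{main} with $e_1=a$ and $e_2=b$, the class $\lambda_{\ell^a}(x_1)\lambda_{\ell^b}(x_2)\in\HH^2_n(F)$ is non-zero. Now, apply Lemma \ref{reform}.
\end{proof}

\begin{rem}
\normalfont
The smallest case is $\ell=2$ and $n=6$, where the cycle is
$$\{1-x,1-y\}\otimes(x)\,\gamma_3((y))\in K^M_2(\C(x,y))/2\otimes\Gamma^4(V).$$
Here $\Phi(\alpha,\beta)=\alpha\beta(\alpha+\beta)^2$. Lemma \ref{subdiv} amounts to the identity $\Phi(\alpha,\beta)=\Phi(\alpha,\alpha+\beta)+\Phi(\alpha+\beta,\beta)$. Proposition \ref{closed} amounts to the fact that $\beta\Phi(\alpha,\beta)=\alpha\beta^4+\alpha^3\beta^2$ is additive in $\beta$ and vanishes for $\beta=\alpha$.
\end{rem}

Over an algebraically closed field, Theorem \ref{main} determines the regularity.

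\begin{cor}\label{reg}
Let $F$ be finitely generated of transcendence degree $d\geq1$ over an algebraically closed field. Then, the regularity of $K^M_*(F)/\ell$ over $\Lambda(V)$ is $d$. In particular, $J(F)$ is a Koszul module if and only if $d=1$.
\end{cor}
\begin{proof}
We have $K^M_j(F)/\ell=0$ for $j>d$. If $\ell$ is invertible in $F$, this follows from the norm residue theorem \cite{voevodsky}, since $F$ has cohomological dimension $d$. If $\ell$ is the characteristic of $F$, it follows from the injectivity of $K^M_j(F)/\ell\to\Omega^j_F$ \cite[Theorem 2.1]{bloch.kato}. Hence, $\HH^j(F)=0$ for $j>d$, and we conclude by Theorem \ref{main} and Lemma \ref{reform}.
\end{proof}

The conjecture cannot be saved by passing to a Sylow subgroup of the absolute Galois group.

\begin{cor}\label{sylow}
For every $d$ there is a field $F$ containing $\C$, whose absolute Galois group is a pro-$\ell$ group, such that $\HH^d(F)\neq0$.
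\end{cor}
\begin{proof}
Let $F$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $\C(x_1,\dots,x_d)$. It is the filtered union of finite extensions of degree prime to $\ell$. By Theorem \ref{main}, the class $\lambda_\ell(x_1)\cdots\lambda_{\ell^d}(x_d)$ is non-zero over each of them, and so it is non-zero over $F$.
\end{proof}

\begin{rem}
\normalfont
Together with the case of global fields \cite{positselski.n}, Corollary \ref{false} decides Conjecture \ref{conj} for all finitely generated fields, except for the function fields of curves over number fields. Our method does not apply to the latter.
\end{rem}

\section{The graded Lie algebra of the commutator subgroup}

In this section, $k$ is algebraically closed of characteristic different from $\ell$, and $F$ is finitely generated of transcendence degree $d$ over $k$. Let $G$ be the maximal pro-$\ell$ quotient of the absolute Galois group of $F$. After a choice of roots of unity, Kummer theory gives $G^{ab}=\Hom(F^*,\Z_\ell)$ and $H^1(G,\Fl)=V$.

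For a pro-$\ell$ group $P$, denote by $\gr P$ the graded restricted Lie algebra of its Zassenhaus filtration. Filter the Hopf algebra of locally constant functions $P\to\Fl$ by the annihilators of the powers of the augmentation ideal, and let $O(P)$ be the associated graded Hopf algebra. By the theorem of Jennings and Quillen \cite{quillen}, $O(P)$ is dual to the restricted enveloping algebra of $\gr P$. We have $O_1(P)=H^1(P,\Fl)$. Since $G^{ab}$ is a product of copies of $\Z_\ell$, we also have $O(G^{ab})=\Gamma(V)$.

\begin{dfn}
Denote by $\mathfrak n$ the kernel of $\gr G\to\gr G^{ab}$. It is the graded Lie algebra of the closed commutator subgroup of $G$, for the filtration induced from $G$.
\end{dfn}

Bogomolov's conjecture predicts that the commutator subgroup is free. Its graded analogue says that $\mathfrak n$ is free, which would imply that the continuous restricted cohomology $H^j(\mathfrak n,\Fl)$ vanishes for $j\geq2$.

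\begin{thm}\label{lie}
There are $d$ classes in $H^1(\mathfrak n,\Fl)$ whose product is non-zero. In particular, $\mathfrak n$ is not a free restricted Lie algebra if $d\geq2$.
\end{thm}
\begin{proof}
By Shapiro's lemma, the ring $H^*(\mathfrak n,\Fl)$ is isomorphic to $H^*(\gr G,\Gamma(V))$. The latter is computed by the normalized cobar complex
$$C^j(G)=O_{>0}(G)^{\otimes j}\otimes\Gamma(V).$$
Define $\rho:C^j(G)\to A_j(F)\otimes\Gamma(V)$ by projecting each of the first $j$ factors to $O_1(G)=V$ and multiplying.

We claim that $\rho$ commutes with the differentials up to sign. The inner faces of the cobar differential can contribute only through the component $O_2(G)\to V\otimes V$ of the coproduct. Its image is killed by the cup product in Galois cohomology, so it is killed in $A_2(F)$ by the Merkurjev--Suslin theorem \cite{merkurjev.suslin}. The last face contributes through the component $\Gamma(V)\to V\otimes\Gamma(V)$ of the coproduct, which gives $\pm\partial$.

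Moreover, $\rho$ is multiplicative. Indeed, the cup product of $h_1|\cdots|h_i|\gamma$ and $h'_1|\cdots|h'_j|\gamma'$ is
$$\sum h_1|\cdots|h_i|\gamma_{(1)}h'_1|\cdots|\gamma_{(j)}h'_j|\gamma_{(j+1)}\gamma',$$
and $\rho$ kills all the terms in which one of $\gamma_{(1)},\dots,\gamma_{(j)}$ has positive degree. Therefore, we get a ring homomorphism
$$\rho:H^*(\mathfrak n,\Fl)\to\HH^*(F).$$

By Theorem \ref{main}, it is enough to show that $\lambda_n(x)$ lies in the image of $\rho$ for each $x\in F\setminus k$. Let $P$ be the pro-$\ell$ fundamental group of $\mathbb P^1_k\setminus\{0,1,\infty\}$, which is free of rank $2$, and set $W=H^1(P,\Fl)$. The point $x$ induces a homomorphism $G\to P$, under which the Kummer classes of the coordinate $t$ and of $1-t$ pull back to $(x)$ and $(1-x)$.

The restricted enveloping algebra of $\gr P$ is the tensor algebra of $W^*$. Hence, the analogous map
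$$\rho:C^*(P)\to(\Fl\oplus W)\otimes\Gamma(W)$$
is a quasi-isomorphism, being dual to the inclusion of the two-term resolution of $\Fl$ into the bar resolution. So, the class of $(1-t)\otimes\gamma_{n-1}((t))$ lifts to $H^1(C^*(P))$. Its pull-back to $H^1(C^*(G))$ is mapped by $\rho$ to $\lambda_n(x)$, as required.
\end{proof}

\end{document}
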